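# Principal components of spiked covariance matrices across the whole BBP transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the joint limit law of the leading eigenvalues and the generalized eigenvector components of a real spiked sample covariance matrix of fixed rank, with no condition on the strengths or directions of the spikes. The spikes may be subcritical, critical, barely supercritical, divergent, equal or nearly equal, in any combination. The entries need only uniformly integrable fourth moments. In particular, the eigenvector law in the critical window is universal.

## 1. Introduction

Let $X$ be a real $M\times N$ random matrix and $y=M/N$. Fix $k$. Let $V=(v_1,\dots,v_k)$ be a deterministic matrix with orthonormal columns, and let $L=\operatorname{diag}(\ell_1,\dots,\ell_k)$ with $\ell_1\ge\dots\ge\ell_k>0$. Both may depend on $N$. Put $d_a=\ell_a-1$ and
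$$\Sigma=I+V(L-I)V^T,\qquad Q=\Sigma^{1/2}XX^T\Sigma^{1/2}.$$
Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $Q$, with orthonormal eigenvectors $\xi_j$. We allow $\ell_a=1$, so any finite set of deterministic test directions can be included in the span of $V$. Our only assumption is:

**(A)** $y$ converges to a limit in $(0,\infty)$. The entries $X_{im}$ are independent, with mean $0$ and variance $1/N$. The variables $(\sqrt N X_{im})^4$ are uniformly integrable in $i,m,N$.

### Previous results

*Away from the threshold.* Bao, Ding, Wang and Wang [1] found the joint law of $\mu_j$ and $\langle w,\xi_j\rangle^2$ for spikes at a fixed distance above $\sqrt y$ and from one another. Their sequel [2] allows $d_a-\sqrt y\ge N^{-1/3+\epsilon}$, divergent spikes and exact multiplicities. It requires distinct spikes to be separated by $N^\epsilon$ times their fluctuation scale. Non-outlier eigenvectors, with the spikes outside the critical window, are treated in [3]. These three papers assume that all moments are finite. Weaker moment conditions and more general populations are allowed in [4], under a constant gap condition. Overlapping outlier *eigenvalues* of Wigner matrices are treated in [5].

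*In the critical window $d_a-\sqrt y=O(N^{-1/3})$.* The eigenvalue law is known for Gaussian data [6, 7, 8]. Bykhovskaya, Gorin and Sodin [9] expressed it through their Airy–Green function. Féral and Péché [10] proved eigenvalue universality for diagonal $\Sigma$ and symmetric sub-Gaussian entries with the Gaussian fourth moment; see [11] for further moment-method results on eigenvalues. To my knowledge, critical *eigenvector* laws are known only for additive deformations of Gaussian ensembles. They are due to Bao and Wang [12] for the GUE, and to Bao, Wang and Zhu [13] for the GOE, GUE and Gaussian $\beta$-ensembles.

### What is new

Theorem 1 removes the assumption on the spikes from the limit theorems of [1, 2].

1. It gives the joint eigenvalue and eigenvector law in the critical window, for non-Gaussian entries and arbitrary spike and test directions.
2. It covers the whole supercritical regime, however slowly $N^{1/3}(d_a-\sqrt y)$ diverges.
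3. It needs no separation, and it describes individual eigenvectors of overlapping outliers.
4. It treats all regimes jointly, under four moments.

The exponent four cannot be lowered, even for $\Sigma=I$ [17]. The theorem concerns limit laws; we do not claim the high-probability remainder bounds that [1, 2] obtain under their stronger hypotheses.

## 2. The theorem

Let $\nu$ be the Marchenko–Pastur law of $X^TX$ with ratio $y$. Put $f_z(x)=1/(z-x)$ and $s(z)=\nu(f_z)$, so that $z=1/s+y/(1-s)$. Set
$$\lambda_+=(1+\sqrt y)^2,\quad s_+=\frac1{1+\sqrt y},\quad \sigma=y^{-1/6}(1+\sqrt y)^{4/3},\quad \kappa_e=\sigma N^{-2/3}.$$
Write $t_a=1/\ell_a$ and $T=L^{-1}$. We record eigenvectors through
$$x_j=\sqrt{\mu_j}\,L^{1/2}V^T\xi_j\in\mathbb R^k .$$
For $w$ in the span of $V$ we have exactly
$$\langle w,\xi_j\rangle=\sum_b\langle w,v_b\rangle\, x_j(b)/\sqrt{\mu_j\ell_b}.\tag{1}$$

We assume that the finitely many deterministic limits below exist in $[-\infty,\infty]$. Every subsequence has a further subsequence on which they do, so this is no restriction. Let
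$$\omega_a=\lim\sigma N^{1/3}(s_+-t_a).$$
The indices with $\omega_a=+\infty$ are *supercritical*; they are $1,\dots,k_+$. The indices with finite $\omega_a$ form the *critical* set $\mathcal C$.

### Outliers

For a supercritical index $a$, put
$$\theta_a=\ell_a+\frac{y\ell_a}{d_a},\quad \kappa_a=\theta_a-\lambda_+,\quad \rho_a=-s'(\theta_a)=\frac{d_a^2}{\ell_a^2(d_a^2-y)},\quad \psi_a=\sqrt{\frac{\rho_a}N},\quad \varepsilon_a=\frac{\psi_a}{\kappa_a\rho_a}.$$
Then $s(\theta_a)=t_a$ and $\kappa_a/\kappa_e\to\infty$. Also $\varepsilon_a\to0$, because $\rho_a\kappa_a^2\gtrsim\min(1,\kappa_a^{3/2})$.

Say $a\sim b$ if $\lim(t_a-t_b)/\psi_a$ is finite. Since $-s'\asymp\rho_a$ within distance $\kappa_a/2$ of $\theta_a$, such a $b$ is supercritical, with $\theta_b=\theta_a+o(\kappa_a)$ and $\psi_b/\psi_a\to1$. Thus $\sim$ partitions $\{1,\dots,k_+\}$ into intervals, called *clusters*.

For a cluster $J$, let $t,\theta,\kappa,\rho,\psi,\varepsilon$ be the parameters of its first index, and put
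$$\Delta=\operatorname{diag}\big(\lim (t-t_b)/\psi\big)_{b\in J},\qquad\gamma=\lim\kappa s''(\theta)/\rho\in[0,2].$$

Let $\mathfrak k_i=N^{-1}\sum_m\big(\mathbb E(\sqrt NX_{im})^4-3\big)$. Let $f\mapsto\mathcal Z_N(f)$ be the linear centred Gaussian field of symmetric $k\times k$ matrices such that, for symmetric $S,S'$,
$$\mathbb E\big[\operatorname{tr}S\mathcal Z_N(f)\,\operatorname{tr}S'\mathcal Z_N(f')\big]=2\operatorname{tr}(SS')\,\nu(ff')+\nu(f)\nu(f')\sum_i\mathfrak k_i(VSV^T)_{ii}(VS'V^T)_{ii}.\tag{2}$$
This form is nonnegative because $\mathfrak k_i\ge-2$. Let $(A^J,B^J)_J$ be the joint Gaussian limit of
$$\big(\mathcal Z_N(\rho^{-1/2}f_\theta),\ \mathcal Z_N(\kappa\rho^{-1/2}f_\theta^2)\big)_J,$$
whose covariances are bounded. Let $(\alpha_j)_{j\in J}$ be the decreasing eigenvalues of $\Delta+A^J_{JJ}$. Let $u_j\in\mathbb R^J\subset\mathbb R^k$ be corresponding unit eigenvectors.

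### The edge

Let $\mathfrak a_1>\mathfrak a_2>\cdots$ be the Airy$_1$ point process, and let $g_n$ be independent $N(0,I_k)$ vectors, independent of it. Define
$$\mathcal G(w)=\lim_{\tau\to\infty}\Big[\sum_n\Big(\frac{g_ng_n^T}{w-\mathfrak a_n}-\frac{I}{\mathrm i\tau-\mathfrak a_n}\Big)-\sqrt{\mathrm i\tau}\,I\Big],\tag{3}$$
a limit in probability. This is a matrix version of the Airy–Green function of [9].

If $\mathcal C\neq\emptyset$, put $\mathcal A(w)=\operatorname{diag}(\omega_a)_{a\in\mathcal C}+\mathcal G_{\mathcal{CC}}(w)$. Let $\Lambda_1>\Lambda_2>\cdots$ be the zeros of $\det\mathcal A$, and define $\varphi_j\in\mathbb R^{\mathcal C}\subset\mathbb R^k$ by
$$\mathcal A(\Lambda_j)\varphi_j=0,\qquad-\varphi_j^T\mathcal A'(\Lambda_j)\varphi_j=1.$$
If $\mathcal C=\emptyset$, put $\Lambda_j=\mathfrak a_j$.

We show below that these objects are well defined up to the signs of the vectors. Give each $\xi_j$, $u_j$ and $\varphi_j$ an independent uniform sign.

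**Theorem 1.** *Under (A), any finite collection of the following limits in distribution holds jointly.*

*(a) For each cluster $J$, for $i,j\in J$ and $b\notin J$,*
$$\sqrt{N\rho}\,(\mu_j-\theta)\Rightarrow\alpha_j,\qquad\sqrt\rho\,x_j|_J\Rightarrow u_j,\qquad\sqrt N\,(t_b-t)\,x_j(b)\Rightarrow(A^Ju_j)_b,$$
$$\varepsilon^{-1}\big(\rho\langle x_i,x_j\rangle-\delta_{ij}\big)\Rightarrow\gamma\alpha_j\delta_{ij}-u_i^TB^Ju_j .$$

*(b) For $j\ge1$ and $b\notin\mathcal C$,*
$$\frac{\mu_{k_++j}-\lambda_+}{\kappa_e}\Rightarrow\Lambda_j,\qquad\frac{N^{1/6}}\sigma\,x_{k_++j}|_{\mathcal C}\Rightarrow\varphi_j,\qquad\sqrt N\,(t_b-s_+)\,x_{k_++j}(b)\Rightarrow Z_{jb}.$$
*The $Z_{jb}$ are independent standard Gaussians, independent of $(\Lambda_j,\varphi_j)_j$.*

*The limits in (b) are independent of those in (a). Their law depends neither on $V$ nor on the distribution of the entries.*

For example, take one spike $d=\sqrt y+cN^{-1/3}$. Then $\Lambda_j$ is the $j$th largest root of $\mathcal G(w)=-\omega$, where $\omega=\lim c\sigma/\lambda_+$, and
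$$\big(y(1+\sqrt y)N\big)^{1/3}\langle v,\xi_j\rangle^2\Rightarrow-1/\mathcal G'(\Lambda_j).$$
For the separated outliers of [1], each cluster is a singleton and $1/(\rho\theta\ell)=(d^2-y)/(d(d+y))$. Part (a) and (1) then give the Gaussian and squared Gaussian fluctuations studied there.

## 3. Preliminaries

We write $Y\prec Y'$ if $\mathbb P(|Y|>N^\epsilon Y')\le N^{-D}$ for all fixed $\epsilon,D>0$ and large $N$. "With high probability" means with probability $1-O(N^{-D})$ for every $D$.

### Reduction to a $k\times k$ matrix

As in [20], let $H_\perp=X^T(I-VV^T)X$, with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, and put
$$K(z)=V^TX(z-H_\perp)^{-1}X^TV.$$
Write $K[z,z']$ for the divided difference, and $n_+$ for the number of positive eigenvalues of a matrix. Let $\lambda_n^0\ge\lambda_n$ be the eigenvalues of $X^TX$.

**Lemma 2.** *We have*
$$\det(z-X^T\Sigma X)=\det(z-H_\perp)\det L\,\det(T-K(z)),\tag{4}$$
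$$(T-K(z))^{-1}=L+\sum_j\frac{x_jx_j^T}{z-\mu_j}.\tag{5}$$
*For positive $E,\mu_i,\mu_j$ outside the spectrum of $H_\perp$,*
$$\#\{j:\mu_j>E\}=\#\{n:\lambda_n>E\}+n_+(K(E)-T),\tag{6}$$
$$(K(\mu_j)-T)x_j=0,\qquad-x_i^TK[\mu_i,\mu_j]x_j=\delta_{ij}.\tag{7}$$

*Proof.* With $Y=X^TV$ we have $X^T\Sigma X=H_\perp+YLY^T$, which gives (4). For $\mu_j>0$, this matrix has the unit eigenvector $\chi_j=X^T\Sigma^{1/2}\xi_j/\sqrt{\mu_j}$, and $x_j=LY^T\chi_j$. The Woodbury formula gives (5). The eigenvalue equation gives $\chi_j=(\mu_j-H_\perp)^{-1}Yx_j$, hence (7). For (6), compute the inertia of $\begin{pmatrix}H_\perp-E&Y\\Y^T&-T\end{pmatrix}$ from each of its two Schur complements. ∎

### The resolvent

For $\eta=\operatorname{Im}z>0$, put
$$\mathsf H(z)=\begin{pmatrix}-I&X\\X^T&-z\end{pmatrix},\quad G=\mathsf H^{-1},\quad\Pi=\begin{pmatrix}\pi_1I&0\\0&\pi_2I\end{pmatrix},\quad\pi_1=\frac1{s-1},\quad\pi_2=-s.$$
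Indices $i$ refer to the first block and indices $m$ to the second. We embed $V$ in the first block. Schur's formula gives
$$V^TGV=(K-I)^{-1}.\tag{8}$$
Let $\mathcal P$ project onto the second block. For bounded $z$ and every $X$,
$$\eta\|\mathcal PGu\|^2=\operatorname{Im}u^*Gu,\qquad\|Gu\|^2\lesssim\|u\|^2+\frac{\operatorname{Im}u^*Gu}\eta,\qquad\|G\|\lesssim\frac1\eta.\tag{9}$$
The first statement is the resolvent identity. For the second, write $u=(u_1,u_2)$ and $Gu=(g,f)$; then $\|g\|^2=(zf+u_2)^*f-g^*u_1$. The third follows from the second. It allows us to discard the complements of high-probability events in the expectations below.

Let $R$ be an arbitrarily large constant and
$$\mathbf D=\{z:|z|\ge1/R,\ |\operatorname{Re}z|\le R,\ N^{-3/4}\le\eta\le R\}.$$
We use two results from random matrix theory.

**(I1)** [14, Theorem 3.6, with identity population.] Suppose that, in addition to (A), each moment of $\sqrt NX_{im}$ is uniformly bounded. Then, uniformly in deterministic unit vectors $u,u'$ and $z\in\mathbf D$,
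$$u^T(G-\Pi)u'\prec\sqrt{|\operatorname{Im}s|/(N\eta)}+1/(N\eta).$$

**(I2)** [15, Theorem 1.4.] For Gaussian $X$, $((\lambda^0_n-\lambda_+)/\kappa_e)_n\Rightarrow(\mathfrak a_n)_n$ in finite-dimensional distributions. The points $\mathfrak a_n$ are distinct and tend to $-\infty$.

### Scales

For $\kappa\in[\kappa_e,\lambda_+]$ and $h\in[N^{-\delta},1]$, put
$$\Psi_\kappa=N^{-1/2}\kappa^{-1/4},\qquad\mathcal D_\kappa(h)=\{z=\lambda_++\kappa\zeta:\ |\zeta|\le R,\ \operatorname{Im}\zeta\ge h,\ |z|\ge1/R\}.$$
Here $\delta\le10^{-3}$ is a small absolute constant, fixed in Section 5. We have
$$N^{-1/2}\lesssim\Psi_\kappa\lesssim N^{-1/3},\qquad (N\kappa)^{-1}\lesssim\Psi_\kappa\lesssim\sqrt\kappa .$$
On $\mathcal D_\kappa(h)$, the equation for $s$ gives $|\pi_1|\asymp|\pi_2|\asymp1$ and $|s-s_+|\lesssim\sqrt\kappa$. So the error in (I1) is $O(\Psi_\kappa/h)$ there. Expanding the same equation at $s_+$ gives
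$$\sigma N^{1/3}\big(s(\lambda_++\kappa_ew)-s_+\big)\to-\sqrt w.\tag{10}$$

Define
$$U_\kappa(z)=\Psi_\kappa^{-1}V^T(G-\Pi)V,\qquad\mathcal G_N(w)=\sigma N^{1/3}\big(K(\lambda_++\kappa_ew)-s_+I\big),$$
$$\Phi_\kappa(\zeta)=\Psi_\kappa^{-1}(K-sI)(\lambda_++\kappa\zeta),\qquad\Phi^\star_\kappa(\zeta)=\kappa^{1/4}\mathcal Z_N(f_{\lambda_++\kappa\zeta}).$$
An *outer scale* is one of the following:

- a sequence with $\kappa_e\ll\kappa\ll1$, with domain $\mathcal O_\kappa=\{\operatorname{Re}\zeta>0\}$;
- the sequence $\kappa=\lambda_+$, with domain $\mathcal O_\kappa=\{|1+\zeta|>1\}$.

Sections 4–6 prove the following statement, which does not involve the spike strengths.

**Proposition 3.** *Assume (A) and fix finitely many outer scales.*

*(a) Evaluate $(\mathcal G_N,(\Phi_\kappa)_\kappa)$ and $(\mathcal G,(\Phi^\star_\kappa)_\kappa)$ at finitely many nonreal points, taken in $\mathcal O_\kappa$ for the outer scales. If $\mathcal G$ and $\mathcal Z_N$ are independent, the difference of the two characteristic functions tends to zero.*

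*(b) Near any compact subset of $\mathcal O_\kappa$, the function $\Phi_\kappa$ is analytic with probability tending to one, and its supremum is $O_{\mathbb P}(1)$.*

*(c) For all $n$ and $u$, $\ \limsup_N\mathbb P(\lambda_n^0>\lambda_++\kappa_eu)\le\mathbb P(\mathfrak a_n\ge u)$.*

## 4. Gaussian entries

Let $X$ be Gaussian. Then $H_\perp$ has the law of $Z^TZ$, where $Z$ is Gaussian with $M-k$ rows. Also
$$K(z)=\frac1N\sum_{n\le N}\frac{g_ng_n^T}{z-\lambda_n},\tag{11}$$
with independent standard Gaussian vectors $g_n$, independent of the $\lambda_n$. Put $s_N=N^{-1}\sum_n(z-\lambda_n)^{-1}$.

To reach the critical window we need an estimate with no factor $N^\epsilon$. We use a loop equation, in the spirit of [18].

**Lemma 4.** *On $\mathcal D_\kappa(h)$, we have $\mathbb E|s_N-s|^2\lesssim h^{-4}(N\kappa)^{-2}$, also when $k=0$. Moreover, $\mathbb E\|U_\kappa\|^2\lesssim h^{-4}$.*

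*Proof.* Let $P(x)=zx^2-(z+1-y)x+1$. Its roots are $s$ and $\tilde s=1/(zs)$, and $|s-\tilde s|\lesssim\sqrt\kappa$. Put $D=|s_N-s|$ and $\Gamma=D+\sqrt\kappa$. We have $\operatorname{Im}s_N<0$, whereas
$$\operatorname{Im}\tilde s\asymp\eta\int\frac{x\,\nu(dx)}{|z-x|^2}\gtrsim h\sqrt\kappa .$$
Hence $|s_N-\tilde s|\gtrsim h\Gamma$ and $|P(s_N)|\gtrsim hD\Gamma$. Also $|P'(s_N)|\lesssim\Gamma$.

Let $\mathsf R=(z-Z^TZ)^{-1}$. Multiply $zs_N-1=N^{-1}\sum_{i,m} Z_{im}(Z\mathsf R)_{im}$ by $\overline{P(s_N)}$ and integrate by parts. This gives
$$\mathbb E|P(s_N)|^2=\mathbb E\Big[\Big(\frac kNs_N-\frac{\operatorname{tr}Z^TZ\mathsf R^2}{N^2}\Big)\overline{P(s_N)}\Big]-\frac2{N^3}\mathbb E\Big[\overline{P'(s_N)}\operatorname{tr}Z^TZ\mathsf R\bar{\mathsf R}^2\Big].$$
Now $N^{-1}\operatorname{tr}Z^TZ\mathsf R\bar{\mathsf R}=|\operatorname{Im}(zs_N)|/\eta\lesssim\Gamma/\eta$, and $|s_N|\lesssim\Gamma/\eta$. Young's inequality therefore gives $\mathbb E|P(s_N)|^2\lesssim(N\eta)^{-2}\mathbb E\Gamma^2$. Since $D^2$ and $\Gamma^2$ are both increasing in $D$,
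$$h^2\,\mathbb ED^2\,\mathbb E\Gamma^2\le h^2\,\mathbb E[D^2\Gamma^2]\lesssim(N\eta)^{-2}\,\mathbb E\Gamma^2 .$$
This proves the first claim.

By (11), $\mathbb E\|K-s_NI\|^2\lesssim\mathbb E|\operatorname{Im}s_N|/(N\eta)$. So $\mathbb E\|K-sI\|^2\lesssim h^{-4}\Psi_\kappa^2$. By (8), $\Psi_\kappa U_\kappa=-\pi_1V^TGV(K-sI)$, and $V^TGV$ is bounded with high probability by (I1). ∎

**Construction of $\mathcal G$ and convergence to it.** Put $\mathfrak a_n^N=(\lambda_n-\lambda_+)/\kappa_e$ and
$$\mathfrak s_N(w)=\sigma N^{1/3}\big(s_N(\lambda_++\kappa_ew)-s_+\big)=\sum_n\frac1{w-\mathfrak a_n^N}-\sigma N^{1/3}s_+ .$$
For $\tau\ge1$, Lemma 4 with $\kappa=\tau\kappa_e$, together with (10), gives
$$\limsup_N\mathbb E\big|\mathfrak s_N(\mathrm i\tau)+\sqrt{\mathrm i\tau}\big|^2\lesssim\tau^{-2}.\tag{12}$$
Taking imaginary parts, we get
$$\limsup_N\mathbb E\sum_{|\mathfrak a_n^N|>\tau}(\mathfrak a_n^N)^{-2}\lesssim\tau^{-1/2}.\tag{13}$$

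By (I2), $\sum_n(1+\mathfrak a_n^2)^{-1}<\infty$ almost surely. The series in (3) then converges almost surely at $w=\mathrm i$, by Kolmogorov's criterion. It converges locally uniformly off the poles, because the differences at two values of $w$ are absolutely summable.

Call the bracket in (3) $\mathcal G^\tau$, and let $\mathcal G_N^\tau$ be the same expression with $\mathfrak a_n^N$ in place of $\mathfrak a_n$. Then
$$\mathcal G_N=\mathcal G_N^\tau+\big(\mathfrak s_N(\mathrm i\tau)+\sqrt{\mathrm i\tau}\big)I .$$
By (I2) and (13), the terms with $n>n_0$ in $\mathcal G_N^\tau$ are negligible in probability as $N\to\infty$ and then $n_0\to\infty$. So $\mathcal G_N^\tau\Rightarrow\mathcal G^\tau$, jointly for finitely many $\tau$ and nonreal $w$.

By (12), the constant $\mathcal G^\tau-\mathcal G^{\tau'}$ has $L^2$ norm $O(1/\tau+1/\tau')$. Hence the limit (3) exists, $\mathcal G_N\Rightarrow\mathcal G$ at nonreal points, and $\mathcal G(\bar w)=\overline{\mathcal G(w)}$. The same argument shows that $\sum_n\tau/(\tau^2+\mathfrak a_n^2)-\sqrt{\tau/2}\to0$ in probability. Therefore
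$$\sum_n(1+|\mathfrak a_n|)^{-1}=\infty\quad\text{a.s.}\tag{14}$$

**Proof of Proposition 3(a) for Gaussian $X$.** On an outer scale, $N\kappa^{3/2}\to\infty$. By Lemma 4 and (11), at $z=\lambda_++\kappa\zeta$,
$$\Phi_\kappa(\zeta)=\sum_nc_n\,(g_ng_n^T-I)+o_{\mathbb P}(1),\qquad c_n=\frac{\kappa^{1/4}}{\sqrt N(z-\lambda_n)},\qquad\max_n|c_n|\lesssim(N\kappa^{3/2})^{-1/2}.$$
For a second point $z'$ on an outer scale $\kappa'$, we have $\sum_nc_nc_n'=-(\kappa\kappa')^{1/4}s_N[z,z']$.

Lemma 4 gives $\mathbb E|(s_N-s)[z,z']|\lesssim1/(N\kappa\kappa')$. This is immediate if $|z-z'|\gtrsim\max(\kappa,\kappa')$, and it follows from Cauchy's formula otherwise. Thus
$$\sum_nc_nc'_n=(\kappa\kappa')^{1/4}\nu(f_zf_{z'})+o_{\mathbb P}(1).$$

Condition on all the $\lambda_n$ and on $g_1,\dots,g_{n_0}$. Lyapunov's central limit theorem shows that the $\Phi_\kappa$ are conditionally asymptotically Gaussian, with the covariance of the $\Phi_\kappa^\star$ for $\mathfrak k_i=0$. As shown above, $\mathcal G_N$ is approximated arbitrarily well by a function of the conditioning variables when $n_0$ is large. This gives the joint statement, including independence. ∎

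## 5. Comparison for truncated entries

In this section $\hat X$ satisfies (A) and $|\hat X_{im}|\le q:=N^{-1/100}$. We write $\mathbb E^g$ for expectation with Gaussian entries.

There is a matrix $X'$ with independent entries $O(N^{-1/2})$ whose first four moments match those of $\hat X$. Indeed, given standardized moments $m_3,m_4$, put $b=m_4-m_3^2\ge1$. Take the centred variable supported on the two roots of $x^2-m_3x-b$, and multiply it by an independent Bernoulli$(1/b)$ variable.

Following [14], let $X^t$ take each entry independently from $\hat X$ with probability $t$, and from $X'$ otherwise. For a function $F$, let $F_{im}(x)$ be its value when the $(i,m)$ entry of $X^t$ is set to $x$. Then
$$\frac d{dt}\mathbb EF(X^t)=\sum_{i,m}\mathbb E\big[F_{im}(\hat X_{im})-F_{im}(X'_{im})\big].\tag{15}$$
The Taylor polynomial of $F_{im}$ of degree four at $0$ contributes nothing to (15).

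With $\partial=\partial/\partial X_{im}$ and $W=e_ie_m^T+e_me_i^T$, we have $\partial^nG=(-1)^nn!\,G(WG)^n$. Suppose that the entries of $G$ between finitely many vectors, including $e_i$ and $e_m$, are bounded by some $\Gamma=o(1/q)$. The Neumann series then shows that they stay bounded by $2\Gamma$ when $X_{im}$ is moved within $[-q,q]$. We use this repeatedly.

### A weak local law

**Lemma 5.** *For $X^t$, we have $u^T(G-\Pi)u'\prec q^{1/10}$, uniformly in $t$, $z\in\mathbf D$ and deterministic real unit vectors $u,u'$.*

*Proof.* We bootstrap in $\eta$, as in [14]. Put $\delta_1=1/4000$. Suppose that $u^TGu'\prec N^{\delta_1}$ uniformly for $\eta\ge\eta_0$. By (9), this holds for $\eta_0=N^{-\delta_1}$.

Let $f=u^T(G-\Pi)u'$ with $\eta\geq\eta_0$. With high probability, $|f_{im}^{(j)}(x)|\lesssim N^{4j\delta_1}$ for $1\le j\le5$ and $|x|\le q$. In particular $|f_{im}(x)|\le|f|+q^{1/2}$. The fifth absolute moments of the entries are $O(N^{-2}q)$, and $N^{20\delta_1}=q^{-1/2}$. So for $n\ge3$, (15) gives
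$$\Big|\frac d{dt}\mathbb E|f|^{2n}\Big|\lesssim q^{1/2}\sum_{j=1}^5\mathbb E(|f|+q^{1/2})^{2n-j}\lesssim\mathbb E|f|^{2n}+q^{n/5}.$$
At $t=0$, (I1) gives $f\prec N^{-1/8}$. Gronwall's and Markov's inequalities prove the lemma for $\eta\ge\eta_0$.

The function $\eta\operatorname{Im}u^TGu$ is nondecreasing in $\eta$, and (9) gives
$$|\partial_\eta\, u^TGu'|\le(\operatorname{Im}u^TGu+\operatorname{Im}u'^TGu')/\eta .$$
Integrating, $u^TGu'\prec\eta_0/\eta$ for $\eta\le\eta_0$. So the hypothesis holds with $\eta_0N^{-\delta_1}$ in place of $\eta_0$. Finitely many steps finish the proof. ∎

### Observables

We compare two kinds of observables. The first is
$$Y=\sum_j\operatorname{Re}\operatorname{tr}S_jU_{\kappa_j}(z_j),\qquad z_j\in\mathcal D_{\kappa_j}(h),\tag{16}$$
with a fixed number of terms and bounded deterministic complex symmetric $S_j$. With $v(i)=V^Te_i$, put
$$\beta_i=\sum_j\Psi_{\kappa_j}^{-1}\operatorname{Re}\big[(\pi_1^2\pi_2)(z_j)\,v(i)^TS_jv(i)\big],\qquad\mathfrak v=\frac1N\sum_i\mathfrak k_i\beta_i^2 .$$
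Since $|\beta_i|\lesssim\sqrt N|v(i)|^2$ and $\sum_i|v(i)|^2=k$, we have $\mathfrak v=O(1)$.

The second is a smoothed eigenvalue count. The function
$$\chi(x)=\tfrac12+\tfrac1\pi\big(2\arctan x-\arctan\tfrac x2\big)$$
is a distribution function with tails $O(|x|^{-3})$. For fixed $u$ and $h=N^{-\delta}$, put $E=\lambda_++\kappa_eu$, $\eta=h\kappa_e$ and
$$\mathcal N=\sum_n\chi\Big(\frac{\lambda^0_n-E}\eta\Big)=\text{const}+\frac1\pi\operatorname{Im}\big[2\log\det\mathsf H(E+\mathrm i\eta)-\log\det\mathsf H(E+2\mathrm i\eta)\big].$$
Thus $\partial^n\mathcal N$ is a linear combination of $\operatorname{Im}\operatorname{tr}(WG)^n$ at these two points.

**Proposition 6.** *For $\hat X$ the following hold.*

*(a) $\mathbb E\|U_\kappa(z)\|^2\lesssim h^{-4}$ on $\mathcal D_\kappa(h)$.*

*(b) For fixed $h$, $\ \mathbb Ee^{\mathrm iY}=e^{-\mathfrak v/2}\,\mathbb E^ge^{\mathrm iY}+o(1)$.*

*(c) If $F$ and its first five derivatives are bounded, $\mathbb EF(\mathcal N)=\mathbb E^gF(\mathcal N)+o(1)$.*

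*Proof.* **Step 1: the proposition for $X'$.** Work with $\sqrt t\,X'+\sqrt{1-t}\,X^g$, where $X^g$ is an independent Gaussian matrix. The local law (I1) applies to it. It remains valid, simultaneously for all changes of one entry by $O(N^{-1/2})$, by the Neumann series.

In this step, $\prec$ also absorbs a factor $N^{C_0\delta}$ coming from powers of $1/h$, where $C_0$ is an absolute constant. We fix $\delta$ with $C_0\delta<1/12$.

Let $Y$ be either observable, with $\beta_i=0$ in the case of $\mathcal N$. Put $Y_n=\partial^nY/n!$ and
$$a_i=|v(i)|+N^{-1/3},\qquad r_i=\sqrt N|v(i)|^2+N^{-1/3}.$$
Then $\sum a_i+\sum r_i\lesssim N^{2/3}$, $\sum a_i^2\lesssim N^{1/3}$ and $\sum r_i^2\lesssim N$. We claim that, for a suitable $\tilde Y_3$,
$$Y_1\prec a_i,\quad Y_n\prec r_i\ \ (2\le n\le5),\quad Y_2-\beta_i\prec a_i,\quad Y_3-\tilde Y_3\prec a_i^2,\tag{17}$$
and that for bounded deterministic $c_m$,
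$$\sum_mc_mY_1\prec\sqrt N\,a_i,\qquad\sum_mc_m\tilde Y_3\prec\sqrt N\,a_i.\tag{18}$$

To see this, write $G_{Vi}=V^TGe_i$ and $G_{Vm}=V^TGe_m$. By (I1), up to errors $O_\prec(\Psi_\kappa)$, we have $G_{Vi}=\pi_1v(i)$, $G_{Vm}=0$, and the $\{i,m\}$ block of $G$ equals that of $\Pi$.

For (16), define $\tilde Y_3$ by replacing $WGWGW$ with $W\Pi W\Pi W=\pi_1\pi_2W$. Substitution gives (17). Both $Y_1$ and $\tilde Y_3$ are built from the products $\Psi_\kappa^{-1}G_{Vi}G_{Vm}^T$. So (18) follows from (I1) applied to the vector $\sum_mc_me_m$.

For $\mathcal N$, we have $\operatorname{Im}\Pi=O(N^{-1/3})$, so every $Y_n\prec N^{-1/3}$. Also $\operatorname{tr}WG=2G_{im}$ and $\operatorname{tr}(WG)^3=6\pi_1\pi_2G_{im}+O_\prec(N^{-2/3})$. Keeping the main term defines $\tilde Y_3$, and (17) and (18) follow in the same way.

Let $F$ be bounded together with five derivatives. For (16) we also allow $F(Y)=Y^2$, noting that $Y\prec1$. By (17),
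$$\tfrac16\partial^3F(Y)=F'\tilde Y_3+F''\beta_iY_1+O_\prec(a_i^2),$$
$$\tfrac1{24}\partial^4F(Y)=\tfrac12F''\beta_i^2+O_\prec(a_i+r_i),\qquad\partial^5F(Y)\prec1+r_i^2 .$$

The cumulant expansion [19] states that, for a centred bounded variable $x$,
$$\mathbb E\,xf(x)=\sum_{n=1}^3\frac{\operatorname{cum}_{n+1}(x)}{n!}\mathbb Ef^{(n)}(x)+O\Big(\mathbb E|x|^5\sup_{|x'|\le\|x\|_\infty}|f^{(4)}(x')|\Big).$$
Apply it to $X'_{im}$, and integrate by parts in $X^g_{im}$. The variance terms cancel, leaving
$$\frac d{dt}\mathbb EF=\sum_{i,m}\Big[\frac{\sqrt t}4\operatorname{cum}_3(X'_{im})\,\mathbb E\partial^3F+\frac t{12}\operatorname{cum}_4(X'_{im})\,\mathbb E\partial^4F\Big]+O_\prec(N^{-1/2}).$$
By (18), the third-order sum is
$$\prec N^{-1}\sum_i(1+|\beta_i|)a_i+N^{-1/2}\sum_ia_i^2\lesssim N^{-1/6}.$$
The fourth-order sum is $t\mathfrak v\,\mathbb EF''+O_\prec(N^{-1/3})$. Hence
$$\frac d{dt}\mathbb EF(Y)=t\,\mathfrak v\,\mathbb EF''(Y)+o(1).$$
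Integrating gives (b) and (c) for $X'$. With $F=Y^2$ and Lemma 4, it gives (a) for $X'$.

**Step 2: part (a) for every $X^t$.** For (16) and a position $(i,m)$, put
$$p=\sum_j\Psi_{\kappa_j}^{-1}|G_{Vi}||G_{Vm}|,\qquad r=\sum_j\Psi_{\kappa_j}^{-1}\big(|G_{Vi}|^2+|G_{Vm}|^2\big),$$
with $G=G(z_j)$ in the $j$th term. Write $p(x),r(x)$ for their values when the entry is set to $x$. By Lemma 5 and the resolvent identity, with high probability and for all $|x|,|x'|\le q$,
$$r(x)\asymp r\lesssim\sqrt N,\quad p(x)\lesssim p(x')+|x-x'|r,\quad|Y_{im}'(x)|\lesssim p(x)\le r(x),\quad|Y_{im}^{(n)}(x)|\lesssim r\tag{19}$$
for $2\le n\le5$. Put $\mathfrak w_j=\|G(z_j)V\|_{HS}^2/(N\Psi_{\kappa_j}^2)$. By (9),
$$\mathfrak w_j\lesssim h^{-1}\big(1+\|U_{\kappa_j}(z_j)\|\big).\tag{20}$$
Since $G_{Vi}$ and $G_{Vm}$ are bounded with high probability,
$$N^{-2}\sum_{i,m}r\lesssim\sum_j\Psi_{\kappa_j}\mathfrak w_j,\qquad N^{-2}\sum_{i,m}r^2\lesssim\sum_j\mathfrak w_j,\qquad N^{-2}\sum_{i,m}p^4\lesssim\sum_j\mathfrak w_j^2.\tag{21}$$

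Let $Y$ be a real coordinate of $U_\kappa(z)$. By (19), the fourth derivative of $Y_{im}(x)^2$ is $O(|Y|r+r^2)$. Let $\Theta=\sup_t\mathbb E\|U_\kappa(z)\|^2$. Then (15), (20), (21) and Step 1 give
$$\Theta\lesssim h^{-4}+h^{-1}\big(1+\sqrt\Theta+\Psi_\kappa\Theta\big).$$
Since $\Psi_\kappa/h\to0$, we get $\Theta\lesssim h^{-4}$.

**Step 3: parts (b) and (c).** For $\mathcal N$, Lemma 5 bounds the first five derivatives by a constant. So (15) is $O(q)$, which proves (c).

For (b), put $\mathfrak m=1+p(0)+\sqrt{r(0)}$ and $F=e^{\mathrm iY}$. By (19), with high probability $|F_{im}^{(n)}(x)|\lesssim\mathfrak m^n$ for $n\le5$ and $|x|\le\min(q,1/\mathfrak m)$. Since $F$ is bounded, the Taylor remainder after degree four is
$$O\big(x^4\mathfrak m^4\min(1,|x|\mathfrak m)\big)\qquad\text{for all }|x|\le q.$$
Lemma 5 gives $G_{Vm}\prec q^{1/10}$, so $\mathfrak m\le N^{1/2-c}$ with high probability, for some $c>0$. Also $\mathfrak m$ is independent of the $(i,m)$ entry. By uniform integrability, (15) is therefore bounded by
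$$o(1)\cdot N^{-2}\sum_{i,m}\mathbb E\,\mathfrak m^4 .$$
The event $|X^t_{im}|\le2N^{-1/2}$ has probability at least $3/4$ and is independent of $\mathfrak m$. On it, (19) gives $p(0)\lesssim p+1$. So $\mathbb E\mathfrak m^4\lesssim1+\mathbb E(p^4+r^2)$. The average of this over $i,m$ is $O(1)$, by (20), (21) and Step 2. This proves (b). ∎

## 6. Removing the truncation

We treat the large entries as a sparse perturbation at independent positions, an idea from [16, 17].

**Lemma 7.** *A matrix $X$ satisfying (A) can be coupled with a matrix $\hat X$ as in Section 5, with each $\mathfrak k_i$ changed by a uniform $o(1)$, so that the following hold. Hats denote quantities built from $\hat X$.*

*(a) For each sequence $\kappa$ there are events $\Xi$ with $\mathbb P(\Xi)\to1$ such that $\mathbb E\,1_\Xi\|U_\kappa-\hat U_\kappa\|\lesssim N^{-1/100}$ on $\mathcal D_\kappa(N^{-\delta})$.*

*(b) For fixed $n$, $u$ and $\epsilon>0$,*
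$$\mathbb P\big(\lambda^0_n>\lambda_++\kappa_e(u+\epsilon)\big)\le\mathbb P\big(\hat\lambda_n^0>\lambda_++\kappa_eu\big)+o(1).$$

*Proof.* Call $(i,m)$ *bad* if $|X_{im}|>q/2$. This has probability $O(N^{-1.96})$. Replace each bad entry by an independent sample from its law conditioned on not being bad. The resulting matrix $X^s$ is independent of the set of bad positions. Centre and rescale its entries to obtain $\hat X$. Uniform integrability shows that $\hat X$ satisfies (A) and gives the claim about $\mathfrak k_i$.

The means removed are $O(N^{-2}q^{-3})$, so $\|\mathbb EX^s\|\lesssim N^{-0.97}$. The matrix $Z=X^s-\mathbb EX^s-\hat X$ has entries $c_{im}\hat X_{im}$ with deterministic $c_{im}=O(N^{-1}q^{-2})$. Hence $\mathbb E\operatorname{tr}(ZZ^T)^2\lesssim N^{-2.92}$. It follows that $\|X^s-\hat X\|\le N^{-0.7}$ with probability tending to one.

With probability $1-O(N^{-0.92})$, no two bad positions share a row or column. Uniform integrability gives $\max|X_{im}|=o_{\mathbb P}(1)$. So $\|X-X^s\|=o_{\mathbb P}(1)$.

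Let $P$ be the coordinate projection onto the rows and columns of the bad positions, and put $D=P+N^{-0.34}I$. The last two paragraphs show that
$$\mathsf H-\hat{\mathsf H}=D\mathsf MD,\qquad\|\mathsf M\|=o_{\mathbb P}(1).$$
We claim that, with probability tending to one,
$$\sup_{z\in\mathcal D_\kappa(N^{-\delta})}\|D\hat G(z)D\|\lesssim1.\tag{22}$$

By Lemma 5 and a net argument, the diagonal entries of $\hat G$ are bounded on all of $\mathbf D$ with high probability. Two distinct coordinates are both selected by $P$ with probability $O(N^{-1.92})$. By independence and (9), the off-diagonal part of $P\hat GP$ has expected squared Hilbert–Schmidt norm
$$O(N^{-1.92}\cdot N/\eta)=O(N^{-1/4}),$$
also on a slightly larger domain. The mean value inequality on discs of radius $\kappa N^{-\delta}/2$ bounds the expected supremum by $O(N^{2\delta-1/4})$. Thus $\|P\hat GP\|\lesssim1$ uniformly, with probability tending to one. Then (9) gives $\|\hat GP\|\lesssim\eta^{-1/2}$ and $\|\hat G\|\lesssim\eta^{-1}$. Since $N^{-0.68}/\eta\to0$, (22) follows.

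(a) Let $\Xi$ be the event that (22) holds and $\|\mathsf M\|$ is below a small constant. On $\Xi$, the Neumann series gives $\|V^T(G-\hat G)V\|\lesssim\|D\hat GV\|^2$. A coordinate is selected by $P$ with probability $O(N^{-0.96})$. By independence, (20) and Proposition 6(a),
$$\Psi_\kappa^{-1}\,\mathbb E\|D\hat GV\|^2\lesssim N^{-0.68}\cdot N\Psi_\kappa\cdot N^{3\delta}\lesssim N^{-1/100}.$$

(b) Suppose $\hat\lambda_n^0\le\lambda_++\kappa_eu$. Choose $E\in\lambda_++\kappa_e[u,u+\epsilon]$ at distance at least $\epsilon\kappa_e/(2n)$ from the spectrum of $\hat X^T\hat X$, and put $z=E+\mathrm i\kappa_e$. The identity
$$\hat G(E)=\hat G(z)+(E-z)\hat G(E)\mathcal P\hat G(z)$$
gives $\|\mathcal P\hat G(E)D\|\lesssim\|\mathcal P\hat G(z)D\|$, because the second diagonal block of $\hat G(E)$ is $(\hat X^T\hat X-E)^{-1}$. Using the identity again, with (9) and (22),
$$\|D\hat G(E)D\|\lesssim\|D\hat G(z)D\|+\kappa_e\|\mathcal P\hat G(z)D\|^2\lesssim1 .$$
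So, outside an event of probability $o(1)$, $\hat{\mathsf H}(E)+tD\mathsf MD$ is invertible for all $t\in[0,1]$. Then $\mathsf H(E)$ and $\hat{\mathsf H}(E)$ have the same inertia. Since $n_+(\mathsf H(E))=\#\{l:\lambda^0_l>E\}$, we get $\lambda_n^0\le E$. ∎

### Proof of Proposition 3

**(c)** Put $b_l=(\lambda_l^0-\lambda_+)/\kappa_e$ and $h=N^{-\delta}$. For any matrix and large $N$, the inequality $b_n>u+\sqrt h$ implies $\mathcal N\ge n-1/3$. Also
$$\mathcal N\le\#\{l:b_l>u-\sqrt h\}+O(h^{3/2})\sum_l\frac1{1+(b_l-u)^2}.$$
In the Gaussian case the last sum is $O_{\mathbb P}(1)$ by Lemma 4. Apply Proposition 6(c) with $F$ increasing from $0$ to $1$ on $[n-2/3,n-1/3]$. This gives
$$\mathbb P(\hat b_n>u+\sqrt h)\le\mathbb P^g(b_n>u-\sqrt h)+o(1).$$
Since $u$ is arbitrary, (I2) and Lemma 7(b) prove (c).

**(a)** By Proposition 6(a) and Lemma 7(a), $U_\kappa=O_{\mathbb P}(1)$ at the points in question, including those on the scale $\kappa_e$. By (8),
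$$\Phi_\kappa=-\pi_1^{-2}U_\kappa+O(\Psi_\kappa\|U_\kappa\|^2)\tag{23}$$
whenever $\Psi_\kappa\|U_\kappa\|$ is small. By (10), $\mathcal G_N(w)=\sigma^{3/4}\Phi_{\kappa_e}(w)-\sqrt w\,I+o(1)$.

Consider $\sum_j\operatorname{Re}\operatorname{tr}S_j\Phi_{\kappa_j}(\zeta_j)$, where by conjugation we may take $\operatorname{Im}\zeta_j>0$. By (23), Lemma 7(a) and Proposition 6(b), its characteristic function at $1$ is $e^{-\mathfrak v/2}$ times the one for Gaussian $X$, up to $o(1)$. Here
$$\mathfrak v=\sum_i\mathfrak k_i(VSV^T)_{ii}^2,\qquad S=\sum_j\kappa_j^{1/4}\operatorname{Re}\big(s(z_j)S_j\big).$$
Terms on the scale $\kappa_e$ contribute $o(1)$ to $S$. The others give exactly the second term of (2). So (a) follows from its Gaussian case in Section 4.

**(b)** Fix a compact subset of $\mathcal O_\kappa$. By (c), $\lambda^0_1\le\lambda_++O_{\mathbb P}(\kappa_e)$. So $U_\kappa$ is analytic on a fixed neighbourhood of this set with probability tending to one.

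For $|\operatorname{Im}\zeta|\ge N^{-\delta}$, Proposition 6(a) and Lemma 7(a) give $\mathbb E1_\Xi\|U_\kappa\|\lesssim|\operatorname{Im}\zeta|^{-2}$. For smaller $|\operatorname{Im}\zeta|$, (9) gives $\|U_\kappa\|\lesssim N/|\operatorname{Im}\zeta|$. In both cases
$$\mathbb E1_\Xi\|U_\kappa\|\lesssim|\operatorname{Im}\zeta|^{-n},\qquad n=1+1/\delta .$$
By Jensen's inequality, the area integral of $1_\Xi\|U_\kappa\|^{1/(2n)}$ over the neighbourhood has bounded expectation. The function $\|U_\kappa\|^{1/(2n)}$ is subharmonic where $U_\kappa$ is analytic. So the supremum of $\|U_\kappa\|$ on the compact set is $O_{\mathbb P}(1)$. Now apply (8) and (23). ∎

## 7. Proof of Theorem 1

### The limits are nondegenerate

**Lemma 8.** *Almost surely:*

*(a) Each $\Delta+A^J_{JJ}$ has simple spectrum.*

*(b) $-\mathcal G'(w)$ is positive definite at every real $w$ that is not a pole.*

*(c) If $\mathcal C\ne\emptyset$, then $\mathcal A(w)$ is negative definite for large real $w$. The function $\det\mathcal A$ has a simple pole at each $\mathfrak a_n$. Its zeros are real and simple, and $\mathcal A$ has a one-dimensional kernel at each zero.*

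*Proof.* (a) By (2) and $\mathfrak k_i\ge-2$,
$$\operatorname{Var}\operatorname{tr}SA^J\ge\limsup_N\,2\sum_{i\ne i'}(VSV^T)_{ii'}^2 .$$
If $S$ and $S'$ both give variance zero, then $VSV^T$ and $VS'V^T$ are asymptotically diagonal, so $S$ and $S'$ commute. Hence all such matrices supported on $J$ are diagonal in one orthonormal basis.

The support of $A^J_{JJ}$, a linear space, therefore contains every symmetric matrix with zero diagonal in that basis. One of these, the adjacency matrix of a path, has simple spectrum. So the discriminant of $\Delta+A^J_{JJ}$ is a nonzero polynomial on the support.

(b) We have $-\mathcal G'(w)=\sum_ng_ng_n^T/(w-\mathfrak a_n)^2$, and the $g_n$ span $\mathbb R^k$.

(c) Restrict the $g_n$ to $\mathcal C$ and condition on $(\mathfrak a_n)$. Fix $w_0>\mathfrak a_1$. As $w\to+\infty$, the terms of $\mathcal A(w_0)-\mathcal A(w)$ increase to $g_ng_n^T/(w_0-\mathfrak a_n)$. The partial sums of these limits are $\sum_{n\le n_0}(w_0-\mathfrak a_n)^{-1}I+O(1)$. By (14), $\mathcal A(w)$ is eventually negative definite.

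Near $\mathfrak a_n$, write $\mathcal A=g_ng_n^T/(w-\mathfrak a_n)+\mathcal B(w)$. As a function of any $|\mathcal C|$ of the other vectors $g_l$, $\det\mathcal B(\mathfrak a_n)$ is a nonzero polynomial. So $\mathcal B(\mathfrak a_n)$ is almost surely invertible. It is independent of $g_n$. The pole of $\det\mathcal A$ is at most simple, and its residue $g_n^T\operatorname{adj}\mathcal B(\mathfrak a_n)g_n$ is almost surely nonzero.

Off the real axis $\operatorname{Im}\mathcal A$ is definite, so the zeros are real. By (b), the order of a zero equals the dimension of the kernel. Let
$$\mathcal A_n(w)=\mathcal A(w)-\sum_{l\le n}\frac{g_lg_l^T}{w-\mathfrak a_l}.$$
This function is independent of $g_n$ and is singular at only countably many points. Almost surely, $g_n\notin\operatorname{ran}\mathcal A_n(w)$ at all of them. At such a point,
$$\ker\mathcal A_{n-1}(w)=\ker\mathcal A_n(w)\cap g_n^\perp$$
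has codimension one in $\ker\mathcal A_n(w)$.

If $\dim\ker\mathcal A_{n-1}(w)\ge2$, that kernel contains a nonzero vector orthogonal to $g_n$. So $\mathcal A_n(w)$ is singular, and its kernel is larger by one dimension. Starting from $\dim\ker\mathcal A(w)\ge2$, the dimensions would grow without bound, which is impossible. ∎

### Convergence on the real axis

For a cluster $J$, put
$$F_J(\zeta)=\psi^{-1}(K-sI)(\theta+\kappa\zeta),\qquad|\zeta|\le\tfrac12 .$$
It suffices to argue along subsequences, so assume that each $\kappa$ converges in $[0,\infty]$.

If $\kappa\to0$, then $\rho\asymp\kappa^{-1/2}$, and $F_J(\zeta)$ is a bounded multiple of $\Phi_\kappa(1+\zeta)$.

Otherwise, fix a small $c>0$. With probability tending to one, $\sqrt Nz(K-sI)(z)$ is analytic on $|z|\ge(1+c)\lambda_+$, including infinity. Also $\sqrt\rho\,|\theta+\kappa\zeta|\ge1/2$. So $F_J$ is a Cauchy integral of $\Phi_{\lambda_+}$ over a fixed circle, with bounded equicontinuous kernels.

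In both cases, the same operation applied to $\Phi^\star$ gives $\mathcal Z_N(\rho^{-1/2}f_{\theta+\kappa\zeta})$. The $\Phi_\kappa$ are tight as analytic functions by Proposition 3(b). The $\Phi^\star_\kappa$ are tight because their variances are locally bounded. By Proposition 3(a), the two families have the same subsequential limits. Hence the $F_J$ are tight, and
$$\big(F_J(0),-F_J'(0)\big)_J\Rightarrow(A^J,B^J)_J,$$
jointly with $\mathcal G_N\Rightarrow\mathcal G$ at nonreal points, with $\mathcal G$ independent of $(A^J,B^J)_J$.

Pass to a further subsequence and use Skorokhod's representation. We may then assume that almost surely:

- each $F_J$ converges uniformly near $0$, and $\lambda_1<\theta-\kappa/2$ eventually;
- $\mathcal G_N\to\mathcal G$ on a countable dense set of nonreal points;
- $\mathfrak a_n^N=(\lambda_n-\lambda_+)/\kappa_e$ converges to some $\mathfrak a_n'\in[-\infty,\infty]$ for each $n$.

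By Proposition 3(c), $\mathfrak a_n'$ is stochastically dominated by $\mathfrak a_n$. In particular $\mathfrak a_1'<\infty$ and $\mathfrak a_n'\to-\infty$.

The function $\mathcal G_N$ is a constant plus simple poles at the $\mathfrak a_n^N$ with nonnegative definite residues. So on a compact set avoiding all the $\mathfrak a_n'$, eventually
$$\|\mathcal G_N(w)-\mathcal G_N(\mathrm i)\|\lesssim\|\operatorname{Im}\mathcal G_N(\mathrm i)\|.$$
By Vitali's theorem, $\mathcal G_N\to\mathcal G$ locally uniformly off $\{\mathfrak a'_n\}$.

Every pole $\mathfrak a_n$ of $\mathcal G$ is therefore one of the points $\mathfrak a_l'$. The poles are distinct, so $\mathfrak a_n\le\mathfrak a_n'$. Together with the stochastic domination, this gives $\mathfrak a_n'=\mathfrak a_n$ almost surely. We now argue on one such realization.

### Part (a)

For $|z-\theta|\le\kappa/2$ and $n\ge1$, we have $|s^{(n)}(z)|\lesssim\rho\kappa^{1-n}$. Hence, uniformly for bounded $w$,
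$$\psi^{-1}\big(K(\theta+\varepsilon\kappa w)-T\big)=\psi^{-1}(tI-T)+A^J-wI+o(1).\tag{24}$$
The diagonal of the first term tends to $+\infty$ before $J$, to $\Delta$ on $J$, and to $-\infty$ after $J$.

Let $w$ differ from all the $\alpha_j$. Taking the Schur complement onto $J$ in (6) shows that, eventually, the number of eigenvalues above $\theta+\varepsilon\kappa w$ is
$$\min J-1+\#\{j\in J:\alpha_j>w\}.$$
Since $\varepsilon\kappa=(N\rho)^{-1/2}$, this gives $\sqrt{N\rho}(\mu_j-\theta)\to\alpha_j$.

Taylor expansion of $s$, together with $\psi/\kappa=\varepsilon\rho$, gives
$$-\rho^{-1}K[\mu_i,\mu_j]=I+\varepsilon\Big(B^J-\gamma\frac{\alpha_i+\alpha_j}2I\Big)+o(\varepsilon).\tag{25}$$
By (7), $|\sqrt\rho\,x_j|\to1$. By (7) and (24),
$$\sqrt N(T-tI)x_j=(A^J-\alpha_jI)\sqrt\rho\,x_j+o(1).$$
The rows outside $J$ first show that $\sqrt\rho\,x_j(b)\to0$ for $b\notin J$. The rows in $J$ and Lemma 8(a) then show that $\sqrt\rho\,x_j\to u_j$, after a choice of sign. Returning to the other rows, $\sqrt N(t_b-t)x_j(b)\to(A^Ju_j)_b$. Inserting (25) in the second identity of (7) gives the last limit in (a).

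### Part (b)

Put $\Omega_N=\sigma N^{1/3}(s_+I-T)$, so that
$$\sigma N^{1/3}\big(K(\lambda_++\kappa_ew)-T\big)=\Omega_N+\mathcal G_N(w).$$
Let $u$ be real and neither a pole of $\mathcal G$ nor a zero of $\det\mathcal A$. By (6), the number of eigenvalues above $\lambda_++\kappa_eu$ is eventually
$$k_++\#\{n:\mathfrak a_n>u\}+n_+(\mathcal A(u)),\tag{26}$$
with the last term absent if $\mathcal C=\emptyset$. This equals $k_+$ for large $u$, by Lemma 8(c), and tends to infinity as $u\to-\infty$.

Locally uniformly off the poles,
$$\frac{\det(\Omega_N+\mathcal G_N)}{\prod_{b\notin\mathcal C}(\Omega_N)_{bb}}\to\det\mathcal A,$$
where the empty determinant is $1$. Apply the argument principle to (4). If $\mathcal C=\emptyset$, the rescaled eigenvalues in a bounded window converge one-to-one to the $\mathfrak a_n$. If $\mathcal C\ne\emptyset$, the simple pole of $\det\mathcal A$ at $\mathfrak a_n$ cancels the contribution of $\lambda_n$, so they converge one-to-one to the zeros of $\det\mathcal A$. By (26), there are infinitely many such zeros, and in both cases
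$$\Lambda_j^N:=(\mu_{k_++j}-\lambda_+)/\kappa_e\to\Lambda_j .$$

Put $\tilde x_j=N^{1/6}x_{k_++j}/\sigma$. Then $-(\Omega_N\tilde x_j)_b=\sqrt N(t_b-s_+)x_{k_++j}(b)$.

*Case $\mathcal C\ne\emptyset$.* The point $\Lambda_j$ is not a pole, and (7) reads
$$\big(\Omega_N+\mathcal G_N(\Lambda_j^N)\big)\tilde x_j=0,\qquad-\tilde x_j^T\mathcal G_N'(\Lambda_j^N)\tilde x_j=1 .$$
By Lemma 8(b), $\tilde x_j$ is bounded. So its coordinates outside $\mathcal C$ tend to zero, and $\tilde x_j\to\varphi_j$ after a choice of sign. For $b\notin\mathcal C$,
$$-(\Omega_N\tilde x_j)_b\to(\mathcal G(\Lambda_j)\varphi_j)_b=\sum_ng_n(b)\,\frac{\langle g_n,\varphi_j\rangle}{\Lambda_j-\mathfrak a_n}=:Z_{jb}.$$
The coefficient sequences depend only on the Airy points, the vectors $g_n|_{\mathcal C}$ and the signs. They are orthonormal in $\ell^2$, because their inner products are $-\varphi_i^T\mathcal A[\Lambda_i,\Lambda_j]\varphi_j=\delta_{ij}$. So, conditionally on those data, the $Z_{jb}$ are independent standard Gaussians.

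*Case $\mathcal C=\emptyset$.* By (5), the residue of $(\Omega_N+\mathcal G_N)^{-1}$ at $\Lambda_j^N$ is $-\tilde x_j\tilde x_j^T$. On a small circle around $\mathfrak a_j$,
$$\Omega_N-\Omega_N(\Omega_N+\mathcal G_N)^{-1}\Omega_N=\mathcal G_N(I+\Omega_N^{-1}\mathcal G_N)^{-1}\to\mathcal G .$$
Integrating over the circle gives $(\Omega_N\tilde x_j)(\Omega_N\tilde x_j)^T\to g_jg_j^T$. So $Z_{jb}=g_j(b)$ after a choice of sign.

Multiplying by independent uniform signs removes the dependence on the sign choices made above. Apart from these signs, the limits in (b) are functions of $\mathcal G$ and the limits in (a) are functions of $(A^J,B^J)_J$. They are therefore independent. ∎
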